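\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\cX}{{\cal X}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Families of nodal curves, infinite groups\\ and holomorphic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Shafarevich asked whether the universal covering of a smooth projective variety is holomorphically convex. The simplest obstruction is an {\em infinite chain}: a sequence of distinct compact irreducible curves, each meeting the next. Holomorphic functions are constant along such a chain. Bogomolov and Katzarkov \cite{BK} proposed to look for chains in the singular fibers of families of nodal curves, where their existence is a question about Burnside type quotients of surface groups. They also recorded Ramachandran's conjecture that, for surfaces, there is no other obstruction.

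It is now known that infinite chains do occur \cite{O1}, and that in dimension four there are other obstructions \cite{O2}. So the problem is to find out when chains are the only obstruction. In this paper we study it for families of nodal curves over a base of any dimension, with no linearity or residual finiteness assumption on the group.

\begin{defi}
A family of nodal curves is a proper flat map $f:X\to S$ of reduced complex spaces whose fibers are connected curves with at most ordinary double points. Let $M\to X$ be a connected Galois covering with group $\Gamma$. The group of an irreducible component $C$ of a fiber is the image in $\Gamma$ of the fundamental group of the normalization of $C$. We call $C$ exceptional if its group is infinite and virtually nilpotent.
\end{defi}

\begin{theo}\label{main}
Let $f:X\to S$ be a family of nodal curves over a Stein space, and let $M\to X$ be a connected Galois covering. Assume that exceptional components occur only over a closed discrete subset of $S$. Then $M$ is holomorphically convex if and only if it contains no infinite chain.
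\end{theo}

For a projective variety which is a family of nodal curves over a base with Stein universal covering, and which satisfies the assumption, this reduces Shafarevich's question to a statement about the images of finitely many groups (Corollary \ref{proj}). If $\Gamma$ is a torsion group, for instance a Burnside quotient, there are no exceptional components and the answer is unconditional (Corollary \ref{burn}).

Shafarevich's question has a positive answer for linear fundamental groups, by work of Katzarkov, Ramachandran, Eyssidieux and Pantev (see \cite{KR}, \cite{EKPR}). Eyssidieux and Funar \cite{EF} applied this theory to quantum representations and settled the uniformly ramified surfaces of \cite{BK} for all but finitely many exponents. For arbitrary groups, Ohsawa \cite{Oh} treated families of smooth curves over a disc. Col\c{t}oiu and Diederich \cite{CD}, following Napier \cite{Nap}, proved holomorphic convexity over a sufficiently small neighborhood of a point of the base. The difficulty is to pass from small neighborhoods to the whole base. This is a form of Serre's problem, which has a positive answer for bundles of Riemann surfaces \cite{Mok} and a negative answer in general \cite{Sk}. Our families are not bundles, and their fibers may degenerate along strata of any dimension.

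We begin with a local construction. We show that near a fiber without exceptional components the covering has a {\em bounded} plurisubharmonic exhaustion along the fibers (Theorem \ref{local}). The proof compares two estimates.

\begin{itemize}
\item A dimension count in a Bergman space gives functions which are plurisubharmonic up to an error $1/m$, and which are close to their supremum outside a set whose size is {\em polynomial} in $m$.
\item By Gromov's theorem on groups of polynomial growth, on any set of size $N$ the error can be removed by a potential which is smaller than {\em any} power of $N$. We make this estimate uniform across all the degenerations of the curve.
\end{itemize}

Iterating the two steps gives an exact solution. The global construction, in section 3, glues the bounded exhaustions. Here we use the idea of Stehl\'e \cite{St}, in the form developed by Col\c{t}oiu--Mihalache \cite{CM} and V\^aj\^aitu \cite{Va}. Section 4 contains the applications, and Appendix A the estimate which comes from group theory.

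There are two things we do not prove. We do not settle Ramachandran's conjecture for arbitrary surfaces, and we do not know whether the assumption on exceptional components can be dropped.

We write psh for plurisubharmonic. If $U$ is a subset of the base, $M_U$ is the part of $M$ over $U$.

\section{The local construction}

\subsection{The model and the statement}

Let $X_0$ be a connected nodal curve. Mark smooth points on it, at least one on each component, so that it becomes stable. Let $f:\cX\to B$ be its Kuranishi family. We use the following standard facts (\cite{ACG}, Chapters X and XI).

The total space $\cX$ is a manifold, of dimension $n$ say, and it retracts onto $X_0$. The fundamental group of every fiber surjects onto $\pi_1(\cX)$. The base $B$ is a small polydisc with coordinates $(t_e,s)$, where $e$ runs through the $q$ nodes of $X_0$ and $s$ denotes the remaining coordinates. Near the node $e$ the family is
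\[
N_e(2),\qquad N_e(\rho)=\{(x,y,b):\ xy=t_e(b),\ |x|<\rho,\ |y|<\rho\}.
\]
These neighborhoods are pairwise disjoint and miss the marked sections, and we assume $|t_e|<10^{-2}$. The complement of $\bigcup N_e(1/4)$ will be called the {\em thick part}. It is a smooth fiber bundle over $B$. We trivialize it so that $x$ is preserved on $1/4\le|x|\le1$, and likewise $y$. We call $\ell_e=-\log|t_e|\in(0,\infty]$ the length of the neck $e$.

The sum of the marked sections defines a relatively ample line bundle ${\cal A}$. After shrinking $B$ it has a metric whose curvature $\omega$ is a K\"ahler form.

\begin{theo}\label{local}
Let $\cM\to\cX$ be a connected Galois covering with group $\Gamma$. Assume that $X_0$ has no exceptional component and that its preimage contains no infinite chain. Then over a smaller polydisc $B_1$ there is a continuous psh function $u:\cM_{B_1}\to[-1,0)$ such that $\{u\le a\}$ is proper over $B_1$ for every $a<0$.
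\end{theo}

Let $\Xi\subset X_0$ be the union of the components with finite group. Since there is no infinite chain, the connected components of the preimage of $\Xi$ are compact. If $\Xi=X_0$ then $\Gamma$ is finite and we take $u=-1$. So assume $\Xi\ne X_0$.

Let $H$ be the sum of the marked sections through the components with infinite group. Fix a smooth function $0\le\chi\le1$ on $\cX$, equal to $1$ near $H$ and supported in the thick part of those components. Fix an open neighborhood $T$ of $\Xi$ in $\cX$ which retracts onto $\Xi$. Each connected component of the preimage of $T$ is a finite covering of a component of $T$.

\begin{lemma}\label{pole}
After shrinking $B$ there is a continuous function $p:\cX\to[-\infty,0]$ with
\[
dd^cp\ \ge\ \omega-C\chi\omega ,
\]
which is bounded outside a closed subset of $\cX$ that is contained in $T$.
\end{lemma}

{\bf Proof} The maps $R^1f_*\cO((k-1)H)\to R^1f_*\cO(kH)$ are surjective, because $H$ is finite over $B$. By the Noetherian property they are bijective at $0$ for large $k$. Then $f_*\cO(kH)\to f_*\cO_H(kH)$ is surjective at $0$, so $\cO(kH)$ is generated by its sections near $X_0$.

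It defines a bimeromorphic contraction $\pi:\cX\to\cX'$ over $B$, onto a normal space, and it is the pull-back of a relatively ample bundle. The exceptional set of $\pi$ meets $X_0$ in $\Xi$. So over a smaller polydisc it lies in a closed set contained in the interior of a closed subset of $T$. A high ample twist of the coherent sheaf $\pi_*{\cal A}^{-1}$ is generated by finitely many sections. Thus for some $k'$ the bundle ${\cal A}^{-1}(k'H)$ has sections $\sigma_1,\dots,\sigma_r$ with no common zero outside the exceptional set.

Give $\cO(H)$ a metric whose curvature is supported in $\{\chi=1\}$. Then $p=\log\sum|\sigma_i|^2$, minus a constant, is as required. $\Box$

\medskip

Fix polydiscs $B_1\Subset B_2\Subset B$ and write $\cM_i=\cM_{B_i}$. We denote $\omega,\chi,p$ and their lifts by the same letters. Choose a compact set whose $\Gamma$-translates cover $\cM_2$.

\begin{defi}
A subset of $\cM_2$ has size at most $N$ if it is covered by $N$ of these translates.
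\end{defi}

Passing to a neighborhood of bounded radius multiplies the size by at most a constant. In the rest of this section $c$ and $C$ are positive constants which do not depend on the sets considered, on $N$, or on the point of the base.

\subsection{Sections with many zeros}

\begin{lemma}\label{count}
There is a constant $C_0$ with the following property. Let $A\subset\cM_1$ have size at most $N$, and let $m\ge1$ be an integer. Then there are a continuous function $w:\cM_1\to[-1,0]$ and an open set $A^+\supset A$ in $\cM_1$, of size at most $C_0Nm^n$, such that

1) $dd^cw\ge-(C_0/m)\chi\omega$;

2) $w=-1$ on $A$;

3) $w\ge-C_0/m$ outside $A^+$.
\end{lemma}

{\bf Proof} Let ${\cal H}$ be the Hilbert space of $L^2$ holomorphic sections of $K_{\cM}\otimes{\cal A}^k$ on $\cM_2$. For a closed subspace $V$ with orthonormal basis $(s_i)$ put
\[
b_V(z)=\sum_i|s_i(z)|^2=\sup\{|s(z)|^2:\ s\in V,\ \|s\|\le1\}.
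\]
The manifold $\cX_{B_2}$ is weakly pseudoconvex and K\"ahler, so it and its covering $\cM_2$ carry complete K\"ahler metrics. Apply the $L^2$ existence theorem \cite{Dem} with the usual logarithmic weight at a point. It shows that for one fixed large $k$ we have $b_{\cal H}\ge c_0>0$ on $\cM_1$. The mean value inequality gives $b_{\cal H}\le C$ over a neighborhood of $\overline B_1$. Both bounds are uniform because all the data are lifted from $\cX$.

Cover $A$ by at most $CN$ coordinate balls of a small fixed radius. Let $V\subset{\cal H}$ consist of the sections which vanish to order $m$ at all the centers. Its codimension is at most $CNm^n$. The Schwarz lemma on the doubled balls gives $b_V\le C4^{-m}$ on $A$. On the other hand
\[
b_{\cal H}=b_V+b_{V^\perp},\qquad \int_{\cM_2}b_{V^\perp}=\dim V^\perp\le CNm^n .
\]
By the mean value inequality, a point of $\cM_1$ where $b_{V^\perp}\ge c_0/2$ is the center of a ball of fixed radius on which the integral of $b_{V^\perp}$ is at least $c$. So all such points lie in an open set $A'\supset A$ of size at most $CNm^n$. Outside $A'$ we have $b_V\ge c_0/2$.

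For a suitable $C$ the function $w_0=m^{-1}\log(b_V/C)$ is nonpositive on $\cM_1$. It is at most $-1$ on $A$ and at least $-C/m$ outside $A'$, and $dd^cw_0\ge-(C_1/m)\omega$ for some constant $C_1$. By Lemma \ref{pole}, the function $w_1=w_0+(C_1/m)p$ satisfies 1).

It remains to remove the poles of $p$. Let $A^+$ be the union of $A'$ and of those components of the preimage of $T$ which meet $A'$, intersected with $\cM_1$. Its size is at most $CNm^n$. Near the boundary of any other component of the preimage of $T$ we have $w_1\ge-C/m$. On each such component replace $w_1$ by $\max(w_1,-2C/m)$, which changes nothing near its boundary. Finally take the maximum of the resulting function and $-1$. These operations preserve 1), since $\chi\omega\ge0$. $\Box$

\subsection{Vanishing cycles and small potentials}

\begin{lemma}\label{pot}
For every $\eta>0$ there is $N_0$ with the following property. If $N\ge N_0$ and $A\subset\cM_1$ is an open set of size at most $N$, then there is a continuous function $v$ on $A$ with
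\[
dd^cv\ge\chi\omega,\qquad |v|\le N^\eta .
\]
\end{lemma}

{\bf Proof} Fix a small $\kappa>0$ and put
\[
\Lambda_0=N^\kappa,\qquad \Lambda_{j+1}=\Lambda_j^5,\qquad \Lambda=\Lambda_{q+1}.
\]
We assume throughout that $N$ is large in terms of $\kappa$. We first construct a potential near each fiber, and then glue.

\medskip

{\em Step 1: short and long necks.} Let $a\in\overline B_1$. There are only $q$ nodes, so for some $j\le q$ no length $\ell_e(a)$ lies in $(\Lambda_j,\Lambda_{j+1}]$. Fix such a $j$. Call $e$ {\em short} if $\ell_e(a)\le\Lambda_j$, and {\em long} otherwise. Define a neighborhood $U_a$ of $a$ by
\[
|s-s(a)|<\frac1\Lambda,\qquad
\Big|\log\frac{t_e}{t_e(a)}\Big|<\frac1\Lambda\ \ (e\mbox{ short}),\qquad
\ell_e>\frac{\Lambda_{j+1}}2\ \ (e\mbox{ long}).
\]
On $U_a$ use the coordinates $\zeta$ consisting of $s-s(a)$, of $\zeta_e=\log(t_e/t_e(a))$ for short $e$, and of $t_e$ for long $e$. Then $|\zeta|\le C/\Lambda$ on $U_a$.

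Let $\Sigma$ be the normalization of the fiber of $\cM$ over $\zeta=0$. It is a Riemann surface, possibly disconnected. It consists of lifted thick pieces, of short necks, and of one disc for each branch of each lifted long node. Give it a conformal metric which is the cylindrical metric $|dx/x|$ on the short necks and is uniformly equivalent to $\omega$ elsewhere, with derivatives. These metrics have bounded geometry, uniformly in $a$ and $N$.

Remove from $\cM_{U_a}$ the lifts of $N_e(1/4)$ for long $e$. We define a smooth map $r$ from the remaining part to $\Sigma$, which is the identity over $\zeta=0$. On the thick part $r$ is given by the trivialization. On a short neck, in the coordinate $z=\log x$, it is
\[
z\longmapsto z-\theta\big({\rm Re}\,z+\ell_e(a)/2\big)\,\zeta_e ,
\]
where $\theta$ is a fixed smooth function equal to $0$ on $[1/2,\infty)$ and to $1$ on $(-\infty,-1/2]$. This preserves $x$ at one end of the neck and $y$ at the other, so the two definitions agree. The domain of $r$ is covered by holomorphic charts $(z,\zeta)$, with $z$ in a disc of fixed radius, in which the derivatives of $r$ of order at most three are uniformly bounded.

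\medskip

{\em Step 2: the potential on one fiber.} Consider the image of $A\cap\cM_{U_a}$ under $r$, together with the discs $|x|\le1$ and $|y|\le1$ at all lifted long nodes whose neighborhoods meet $A$. Intersect this set with the noncompact components of $\Sigma$. Choose a smoothly bounded open set $D\Subset\Sigma$, lying in those components, which contains the $1$-neighborhood of the intersection and whose image in $\cM$ has size at most $CN$. Put $L=\Lambda_j^4$. By Lemma \ref{exit} of Appendix A, the solution of
\[
\Delta\phi=1\ \mbox{ on }D,\qquad \phi=0\ \mbox{ on }\partial D
\]
satisfies $-L\le\phi\le0$. By interior estimates, its derivatives of order at most three are bounded by $CL$ at distance at least $1$ from $\partial D$.

Let $\xi$ be a fixed cutoff function, supported in $|x|<1$ and equal to $1$ on $|x|\le1/2$. On each of the chosen discs in a noncompact component, add $c_1\xi(x)\log|x|$ to $\phi$. For a small fixed $c_1\le1/2$, the resulting function $\phi_1$ is subharmonic and has $\Delta\phi_1\ge1/2$ away from the centers of the discs. On the compact components of $\Sigma$ put $\phi_1=-2L$.

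\medskip

{\em Step 3: extension over $U_a$.} On $A\cap\cM_{U_a}$ define
\[
v_a=C_2L^2|\zeta|^2+
\begin{cases}
\phi_1\circ r&\mbox{on the domain of }r,\\
\max\big(\phi_1(x),\phi_1(y),-2L\big)&\mbox{on the lifts of }N_e(1/2),\ e\mbox{ long}.
\end{cases}
\]
The two formulas agree on the overlap. Indeed, if $|x|\ge1/4$ then $\phi_1(x)\ge-2L$, while $|y|\le4e^{-\Lambda_j^5/2}$ and so $\phi_1(y)\le-2L$. The case $|y|\ge1/4$ is symmetric.

The second formula is psh, because $x$ and $y$ are holomorphic functions on the total space. The first is psh where $r$ takes values in a compact component, since $\phi_1\circ r$ is constant there. Elsewhere, in a chart $(z,\zeta)$,
\[
\partial_z\partial_{\bar z}(\phi_1\circ r)\ \ge\ c-CL|\zeta|\ \ge\ c/2 ,
\]
because $L\le\Lambda^{4/5}$. All the other second derivatives are bounded by $CL$. So for a large fixed $C_2$ the complex Hessian of $v_a$ is at least $c'$ times the identity there, for a fixed $c'>0$. This region contains the support of $\chi$. We obtain
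\[
dd^cv_a\ge c\chi\omega,\qquad |v_a|\le3L\le\Lambda .
\]

{\em Step 4: gluing.} On $U_a$ and on $B$, respectively, put
\begin{align*}
\beta_a&=-\Lambda^2\Big(|s-s(a)|^2+\sum_{e\ {\rm short}}|\zeta_e|^2\Big)-\sum_{e\ {\rm long}}(\Lambda_{j+1}-\ell_e)_+^2,\\
\Psi&=|s|^2+\sum_e(\Lambda+1-\ell_e)_+^2 .
\end{align*}
We have $\beta_a\le0$, $\beta_a(a)=0$, and $\beta_a\le-1$ on $\partial U_a$. Also $0\le\Psi\le C\Lambda^2$.

The function $\beta_a+2\Lambda^2\Psi$ is psh on $U_a$, as one checks variable by variable. For short $e$, the corresponding term of $\Psi$ is $(\mbox{const}+{\rm Re}\,\zeta_e)^2$, whose Levi form is half that of $|\zeta_e|^2$. For long $e$, the two terms together form a convex increasing function of $\log|t_e|$.

Choose finitely many points $a$ such that the sets $\{\beta_a>-1/4\}$ cover $\overline B_1$. On $A$ put
\[
v'=\max_a\,(v_a+4\Lambda\beta_a)+8\Lambda^3\Psi ,
\]
where the maximum is over those $a$ for which $U_a$ contains the base point. The maximum always exceeds $-2\Lambda$, while the term with index $a$ is less than $-2\Lambda$ near $\partial U_a$. Hence $v'$ is continuous, $dd^cv'\ge c\chi\omega$, and
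\[
|v'|\le C\Lambda^5=CN^{5^{q+2}\kappa}.
\]
Take $v=v'/c$ and $\kappa<\eta/5^{q+2}$. $\Box$

\subsection{The bounded exhaustion}

{\bf Proof of Theorem \ref{local}} Let $m_0$ be a large integer, and put $m_{j+1}=m_j^2$ and $\varepsilon_j=C_0m_j^{-1/2}$. Let $A_{-1}$ be a small ball in $\cM_1$. Apply Lemma \ref{count} successively to $A_{j-1}$ and $m_j$. It gives functions $w_j$ and open sets $A_j=A_{j-1}^+$. By induction $A_j$ has size at most $m_j^{2n+2}$. So Lemma \ref{pot}, with $\eta=1/(8n+8)$, gives functions $v_j$ on $A_{j+1}$ with
\[
dd^cv_j\ge\chi\omega,\qquad |v_j|\le m_j^{1/2}.
\]

We construct continuous functions $u_j:\cM_1\to[-1,0]$ such that
\[
dd^cu_j\ge-\frac{C_0}{m_j}\chi\omega,\qquad u_j=-1\ \mbox{ on }A_{-1},\qquad u_j\ge-\frac{C_0}{m_j}\ \mbox{ outside }A_j .
\]
Start with $u_0=w_0$. Given $u_j$, consider on $A_{j+1}$ the function
\[
u_j'=u_j+\frac{C_0}{m_j}v_j-2\varepsilon_j .
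\]
It is psh, and $u_j-3\varepsilon_j\le u_j'\le u_j-\varepsilon_j\le-\varepsilon_j$. Near the boundary of $A_{j+1}$ in $\cM_1$ we have $w_{j+1}>-\varepsilon_j$. Therefore
\[
u_{j+1}=\max(w_{j+1},u_j')\ \mbox{ on }A_{j+1},\qquad u_{j+1}=w_{j+1}\ \mbox{ elsewhere}
\]
defines a continuous function with the three required properties.

We claim that $|u_{j+1}-u_j|\le3\varepsilon_j$. On $A_j$ we have $w_{j+1}=-1$, so $u_j-3\varepsilon_j\le u_{j+1}\le u_j$. On $A_{j+1}\setminus A_j$ we have $u_j-3\varepsilon_j\le u_{j+1}\le0\le u_j+\varepsilon_j$. Outside $A_{j+1}$ both functions lie in $[-\varepsilon_j,0]$.

Hence $u_j$ converges uniformly to a continuous psh function $u\le0$, equal to $-1$ on $A_{-1}$. Since $\cM_1$ is connected, $u<0$ by the maximum principle. Finally, outside $A_j$ we have $u\ge-\varepsilon_j-3\sum_{i\ge j}\varepsilon_i$, and this bound tends to $0$. So each set $\{u\le a\}$ with $a<0$ has finite size, and it is therefore proper over $B_1$. $\Box$

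\section{The global construction}

We now prove Theorem \ref{main}. A connected union of compact curves as in the definition of an infinite chain lies in one fiber over $S$, because $S$ is Stein. It is closed and noncompact, and it lies in the holomorphic hull of any of its points. So a holomorphically convex $M$ contains no infinite chain. From now on we assume that $M$ contains none.

\subsection{Preliminaries}

Let $s\in S$. After marking local sections, the family $X$ near $s$ is induced from the Kuranishi family $\cX$ of $X_s$. The covering $M_s\to X_s$ extends to $\cX$. The pull-back of this extension agrees with $M$ over a neighborhood of $s$, since both restrict to the same covering of $X_s$.

Every connected covering of $\cX$ has connected fibers over $B$. It follows that the connected components of the fibers of $M\to S$ form an unramified covering $S'$ of $S$. The space $S'$ is Stein \cite{Stein}, and $M$ is a Galois covering of $X\times_SS'$. Replacing $S$ by $S'$, we assume that the fibers of $M\to S$ are connected.

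Let $Z\subset S$ be the discrete set of points over which there is an exceptional component. Pulling back the function of Theorem \ref{local}, we get:

\medskip

{\bf (a)} Every $s\notin Z$ has a neighborhood $U$ and a continuous psh function $u:M_U\to[-1,0)$ whose sublevel sets $\{u\le a\}$, $a<0$, are proper over $U$.

\medskip

We also use the theorem of Col\c{t}oiu and Diederich \cite{CD}. It says that if $X\to S$ is a proper surjective holomorphic map, $X_s$ is a one-dimensional fiber, $M\to X$ is an unramified covering and $M_s$ is holomorphically convex, then $M_U$ is holomorphically convex for some neighborhood $U$ of $s$. In our case every $M_s$ is holomorphically convex. Indeed, the union of its compact irreducible components has compact connected components, and contracting them leaves a curve with no compact component, which is Stein. Thus:

\medskip

{\bf (b)} Every $s\in S$ has a neighborhood $U$ such that $M_U$ is holomorphically convex.

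\subsection{Gluing the exhaustions}

Let $\psi$ be a smooth strictly psh exhaustion of $S$, and let $S_0=\{\psi<c_0\}$ be a sublevel set.

\begin{lemma}\label{glue}
Let $K\subset M$ and $Q\subset S_0\setminus Z$ be compact. There is a continuous psh function $h\ge0$ on $M_{S_0}$ which vanishes on $K\cap M_{S_0}$ and is at least $1/4$ outside a compact subset of $M_Q$.
\end{lemma}

{\bf Proof} Choose holomorphic functions $g_1,\dots,g_r$ on $S$ whose common zeros in $\overline S_0$ are the points of $Z\cap\overline S_0$. Let $\lambda$ be a small positive multiple of $\log\sum|g_i|^2$, with the $g_i$ scaled so that $\lambda\le0$ on $\overline S_0$ and $\lambda\ge-1/4$ on $Q$. The set $Q'=\overline S_0\cap\{\lambda\ge-3\}$ is compact and disjoint from $Z$.

Cover $Q'$ by finitely many relatively compact open sets $U_i$, such that a function $u_i$ as in (a) is defined over a neighborhood of $\overline U_i$. Choose smooth functions $0\le\beta_i\le1$ with compact support in $U_i$, such that at each point near $Q'$ one of them equals $1$.

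Choose $a_0<0$ larger than all the values of all the $u_i$ on $K\cap M_{\overline U_i}$. Given $a_k<0$, the set
\[
K_k=\bigcup_i\,\{z\in M_{\overline U_i}:\ u_i(z)\le a_k\}
\]
is compact. Choose $a_{k+1}\in(a_k/3,0)$ larger than all the values of all the $u_i$ on $K_k\cap M_{\overline U_i}$. For an integer $P$, let $\tau$ be the piecewise linear function on $(-\infty,0]$ with
\[
\tau=0\ \mbox{ on }(-\infty,a_0],\qquad \tau(a_k)=k/P\ \ (k\le P),\qquad \tau(0)=1+1/P .
\]
The lengths of its successive linear pieces decrease, so $\tau$ is convex and nondecreasing. By construction $|\tau(u_i)-\tau(u_{i'})|\le2/P$ on overlaps.

Over a neighborhood of $Q'$ put
\[
g=\max_i\Big(\tau(u_i)+\frac3P\beta_i\Big)+\frac CP\psi ,
\]
where the maximum is over those $i$ for which $U_i$ contains the base point. Near $\partial U_i$ the term with index $i$ is not the largest. So $g$ is continuous, and it is psh for a constant $C$ which depends only on the $\beta_i$. For $P$ large we have, over $Q'$, the bounds $g\le2$ everywhere, $g\le1/4$ on $K$, and $g\ge3/4$ outside a compact set.

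Put $h=\max(g+\lambda-1/4,\,0)$ over $Q'\cap S_0$. It vanishes where $\lambda<-2$, so it extends by zero to $M_{S_0}$ and has the stated properties. $\Box$

\begin{lemma}\label{exh}
The space $M_{S_0}$ has a continuous psh exhaustion function.
\end{lemma}

{\bf Proof} Take exhaustions of $M$ and of $S_0\setminus Z$ by compact sets, and let $h_1,h_2,\dots$ be the corresponding functions of Lemma \ref{glue}. The sum $\Phi=\sum h_k$ is locally finite, so it is continuous and psh on $M_{S_0}$. Its restriction to $M_Q$ is proper for every compact $Q\subset S_0\setminus Z$.

Let $s$ be one of the finitely many points of $Z\cap S_0$. By (b), there are neighborhoods $V_s\Subset U_s\subset S_0$ of $s$ such that $M_{U_s}$ has a continuous psh exhaustion $\phi_s$. We take the $U_s$ pairwise disjoint and each containing no other point of $Z$. Since $\Phi$ is proper over $\partial V_s$, there is a convex increasing function $\tau$, tending to infinity, such that $\tau(\Phi)>\phi_s$ over $\partial V_s$ for all these $s$.

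Use $\max(\tau(\Phi),\phi_s)$ over $V_s$, and $\tau(\Phi)$ elsewhere. This function is continuous, psh, nonnegative if $\tau\ge0$, and proper over every compact subset of $S_0$. Adding $1/(c_0-\psi)$ gives an exhaustion. $\Box$

\subsection{End of the proof}

We use three standard facts about reduced complex spaces (\cite{Nar}, \cite{FN}, \cite{Stein}). A space with a continuous strictly psh exhaustion is Stein. In a Stein space, the sublevel sets of a continuous psh function are Stein and Runge. An increasing union of Stein spaces, each Runge in the next, is Stein.

The Remmert reductions of the spaces $M_U$ in (b) are canonical. So they glue to a proper map $\rho:M\to M'$ over $S$, with connected fibers, such that $M'_U$ is Stein for small $U$. It suffices to prove that $M'$ is Stein.

The exhaustion of Lemma \ref{exh} is constant on the fibers of $\rho$. It descends to a continuous exhaustion $\Phi'$ of $M'_{S_0}$. A holomorphic disc in $M'$ lifts to $M$ locally after a finite ramified base change. So $\Phi'$ is subharmonic on every disc, and hence psh by \cite{FN}, Theorem 5.3.1.

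Put $\Omega_k=\{\Phi'<k\}$. Cover $\overline S_0$ by finitely many $U_i$, with smooth strictly psh functions $\psi_i$ on $M'$ over a neighborhood of $\overline U_i$, and with cutoffs $\beta_i$ as above. The $\psi_i$ are bounded on $\Omega_k\cap M'_{U_i}$. Thus for $C'\gg C\gg1$ the function
\[
\max_i(\psi_i+C\beta_i)+C'\psi
\]
is bounded, continuous and strictly psh on $\Omega_k$. Adding $1/(k-\Phi')$ shows that $\Omega_k$ is Stein. It is Runge in $\Omega_{k+1}$, so $M'_{S_0}$ is Stein.

Finally, as $c_0$ increases, the spaces $M'_{S_0}$ are sublevel sets of the psh function $\psi$. Each is therefore Runge in the next, and $M'$ is Stein. Theorem \ref{main} is proved. $\Box$

\section{Some remarks on Shafarevich's conjecture for fibered varieties}

\subsection{The projective case}

\begin{corr}\label{proj}
Let $f:X\to Y$ be a family of nodal curves, where $X$ and $Y$ are connected projective varieties and the universal covering of $Y$ is Stein. Assume that only finitely many fibers have a component whose group in $\pi_1(X)$ is infinite and virtually nilpotent. Then the following are equivalent.

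1) The universal covering of $X$ is holomorphically convex.

2) If $E$ is a connected union of components of a fiber, and each of these components has finite group, then $\pi_1(E)$ has finite image in $\pi_1(X)$.

If moreover no component has finite group, then the universal covering of $X$ is Stein.
\end{corr}

{\bf Proof} The universal covering $\widetilde X$ is a Galois covering of the family $X\times_Y\widetilde Y\to\widetilde Y$. Its compact irreducible curves are the components of the preimages of the fiber components with finite group. So 2) says exactly that there is no infinite chain, and Theorem \ref{main} applies. A holomorphically convex space with no compact curve, and with one-dimensional fibers over a Stein space, is Stein. $\Box$

\medskip

The assumption on $Y$ holds for curves of positive genus. By \cite{EKPR} it holds for every smooth $Y$ whose fundamental group is linear over $\mathbb C$ and large, that is, has infinite image on the normalization of every subvariety of positive dimension. Condition 2) involves only finitely many subgroups up to conjugacy, since the fibers have finitely many topological types along the strata of $Y$. The implication from 1) to 2) is the obstruction used in \cite{BK}, Lemma 4.1. The corollary supplies its converse.

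If $Y$ is a curve, the assumption on the components holds as soon as the fiber group, the image of the fundamental group of a smooth fiber, is not virtually nilpotent. The singular fibers are then unrestricted. So for the Morse type fibrations of \cite{BK} over a curve of positive genus with such a fiber group, Shafarevich's question is equivalent to the group theoretic question 2).

The last assertion of the corollary can be iterated.

\begin{corr}
Let $X_k\to X_{k-1}\to\dots\to X_0$ be a tower of families of nodal curves of connected projective varieties, where $X_0$ has Stein universal covering. Assume that for each $i$, no component of a fiber of $X_i\to X_{i-1}$ has virtually nilpotent group in $\pi_1(X_i)$. Then the universal covering of $X_k$ is Stein.
\end{corr}

Here finite groups count as virtually nilpotent.

\subsection{Burnside type coverings}

A finitely generated virtually nilpotent torsion group is finite. So in the following case there are no exceptional components.

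\begin{corr}\label{burn}
Let $X\to S$ be any family of nodal curves over a Stein space. Let $M\to X$ be a connected Galois covering in which the fundamental groups of the fibers have torsion image. Then $M$ is holomorphically convex if and only if it contains no infinite chain.
\end{corr}

This applies to the quotient of $\pi_1(X)$ by all $N$-th powers, for any $N$. An infinite finitely generated torsion group has no faithful linear representation, so these coverings lie outside the linear theory.

\begin{rem}
Theorem \ref{local} is false if a component has group virtually $\mathbb Z$ or $\mathbb Z^2$. The lifts of such a component are parabolic, so a bounded psh function is constant on them. Our proof of Theorem \ref{main} can therefore pass over exceptional components only at isolated points of the base, where (b) is enough.
\end{rem}

{\bf Question} Does Theorem \ref{main} remain true when exceptional components occur over a subvariety of positive dimension?

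\appendix
\section{Appendix A - Growth of groups and potentials}

The first lemma is the Faber--Krahn inequality of Coulhon and Saloff-Coste \cite{CS}, combined with Gromov's theorem. We include the short proof. For a function $\varphi$ on a group with a finite symmetric generating set, put $\|\nabla\varphi\|^2=\sum_{g,\sigma}|\varphi(g\sigma)-\varphi(g)|^2$, where $\sigma$ runs through the generators.

\begin{lemma}\label{fk}
Let $G$ be a finitely generated group which is not virtually nilpotent. For every $\kappa>0$ there is $C$ such that
\[
\|\varphi\|_2^2\le CN^\kappa\|\nabla\varphi\|^2
\]
for every function $\varphi$ supported on at most $N$ elements.
\end{lemma}

{\bf Proof} By Gromov's theorem \cite{Gr}, in the form proved in \cite{DW}, the balls $G_R$ of $G$ satisfy $|G_R|/R^d\to\infty$ for every $d$. So we can choose $R\le CN^{\kappa/2}$ with $|G_R|\ge4N$. Let $\varphi_R(g)$ be the average of $\varphi$ over $gG_R$. Then $\|\varphi-\varphi_R\|_2\le R\|\nabla\varphi\|$, and
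\[
\|\varphi_R\|_2^2\le\|\varphi_R\|_1\|\varphi_R\|_\infty\le\frac{\|\varphi\|_1^2}{|G_R|}\le\frac14\|\varphi\|_2^2 .
\]
Hence $\|\varphi\|_2\le2R\|\nabla\varphi\|$. $\Box$

\begin{lemma}\label{exit}
In Step 2 of the proof of Lemma \ref{pot} we have $-\Lambda_j^4\le\phi\le0$ for $N$ large, uniformly in $a$ and $A$.
\end{lemma}

{\bf Proof} We first bound the lowest Dirichlet eigenvalue $\lambda_1$ of $D$. Let $\varphi$ be smooth with compact support in $D$.

Let $\Sigma^\infty\subset\Sigma$ be the preimage of the thick parts of the components with infinite group. Each connected component of $\Sigma^\infty$ is a Galois covering of a compact bordered surface, whose metric varies in a bounded set. Its deck group is the group of the component, since the small loops around the nodes have trivial image. That group is not virtually nilpotent.

Divide the lifted thick parts into translates of finitely many bounded cells. The support of $\varphi$ meets at most $CN$ cells. Apply Lemma \ref{fk} to the averages of $\varphi$ over the cells, and the Poincar\'e inequality on cells and on pairs of adjacent cells. We get
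\[
\int_{\Sigma^\infty}\varphi^2\le CN^\kappa\int_\Sigma|\nabla\varphi|^2 .
\]

Every other part of a noncompact component of $\Sigma$ is a short neck, a disc, or a lifted thick piece with finite group. The connected components of the preimage of $\Xi$ are compact and form finitely many orbits. So each such part is joined to a cell of $\Sigma^\infty$ by a path which crosses a bounded number of cells and short necks, and each cell or neck is used by a bounded number of these paths.

A short neck $W$ is a cylinder of length at most $\Lambda_j$. If $P$ and $P'$ are the cells at its ends, then integration along the cylinder gives
\[
\int_W\varphi^2\le C\Lambda_j\int_P\varphi^2+C\Lambda_j^2\int_{P\cup W}|\nabla\varphi|^2,
\]
\[
\int_{P'}\varphi^2\le C\int_P\varphi^2+C\Lambda_j\int_{P\cup W\cup P'}|\nabla\varphi|^2 .
\]
The discs are handled by the Poincar\'e inequality on their union with the adjacent cell. Summing, and using $N^\kappa\le\Lambda_j$, we obtain
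\[
\int_\Sigma\varphi^2\le C\Lambda_j\int_{\Sigma^\infty}\varphi^2+C\Lambda_j^2\int_\Sigma|\nabla\varphi|^2\le C\Lambda_j^3\int_\Sigma|\nabla\varphi|^2 .
\]
Thus $\lambda_1^{-1}\le C\Lambda_j^3$.

The area of $D$ is at most $CN\Lambda_j$. By bounded geometry, the heat kernel of $\Sigma$ at time one has uniformly bounded $L^2$ norm in each variable, and it dominates the Dirichlet heat kernel of $D$. So the Dirichlet heat semigroup satisfies
\[
0\le e^{t\Delta}1\le\min\big(1,\ C(N\Lambda_j)^{1/2}e^{-\lambda_1(t-1)}\big)\qquad(t\ge1).
\]
Since $-\phi=\int_0^\infty e^{t\Delta}1\,dt$, we get $0\le-\phi\le C\Lambda_j^3\log(N\Lambda_j)$. This is at most $\Lambda_j^4$ for $N$ large, because $\Lambda_j\ge N^\kappa$. $\Box$

\begin{thebibliography}{99}

\bibitem{ACG}{\bf E. Arbarello, M. Cornalba, P. Griffiths} {\em Geometry of algebraic curves, vol. II.} Springer, 2011.

\bibitem{BK}{\bf F. Bogomolov, L. Katzarkov} {\em Complex projective surfaces and infinite groups.} Geom. Funct. Anal. 8 (1998); arXiv:alg-geom/9703002.

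\bibitem{CD}{\bf M. Col\c{t}oiu, K. Diederich} {\em On the coverings of proper families of 1-dimensional complex spaces.} Proc. Amer. Math. Soc. 135 (2007).

\bibitem{CM}{\bf M. Col\c{t}oiu, N. Mihalache} {\em Pseudoconvex domains on complex spaces with singularities.} Compositio Math. 72 (1989).

\bibitem{CS}{\bf T. Coulhon, L. Saloff-Coste} {\em Isop\'erim\'etrie pour les groupes et les vari\'et\'es.} Rev. Mat. Iberoamericana 9 (1993).

\bibitem{Dem}{\bf J.-P. Demailly} {\em Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete.} Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

\bibitem{DW}{\bf L. van den Dries, A. Wilkie} {\em Gromov's theorem on groups of polynomial growth and elementary logic.} J. Algebra 89 (1984).

\bibitem{EF}{\bf P. Eyssidieux, L. Funar} {\em Orbifold K\"ahler groups related to mapping class groups.} arXiv:2112.06726.

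\bibitem{EKPR}{\bf P. Eyssidieux, L. Katzarkov, T. Pantev, M. Ramachandran} {\em Linear Shafarevich conjecture.} Ann. of Math. 176 (2012).

\bibitem{FN}{\bf J. E. Forn\ae ss, R. Narasimhan} {\em The Levi problem on complex spaces with singularities.} Math. Ann. 248 (1980).

\bibitem{Gr}{\bf M. Gromov} {\em Groups of polynomial growth and expanding maps.} Publ. Math. I.H.E.S. 53 (1981).

\bibitem{KR}{\bf L. Katzarkov, M. Ramachandran} {\em On the universal coverings of algebraic surfaces.} Ann. Sci. \'Ecole Norm. Sup. 31 (1998).

\bibitem{Mok}{\bf N. Mok} {\em The Serre problem on Riemann surfaces.} Math. Ann. 258 (1981).

\bibitem{Nap}{\bf T. Napier} {\em Convexity properties of coverings of smooth projective varieties.} Math. Ann. 286 (1990).

\bibitem{Nar}{\bf R. Narasimhan} {\em The Levi problem for complex spaces II.} Math. Ann. 146 (1962).

\bibitem{Oh}{\bf T. Ohsawa} {\em A note on the variation of Riemann surfaces.} Nagoya Math. J. 142 (1996).

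\bibitem{O1}{\bf OpenAI} {\em A surface counterexample to Shafarevich holomorphic convexity.} Preprint, September 2026, github.com/openai/math.

\bibitem{O2}{\bf OpenAI} {\em A projective fourfold with large fundamental group and non-Stein universal cover.} Preprint, October 2026, github.com/openai/math.

\bibitem{Sk}{\bf H. Skoda} {\em Fibr\'es holomorphes \`a base et \`a fibre de Stein.} Invent. Math. 43 (1977).

\bibitem{St}{\bf J.-L. Stehl\'e} {\em Fonctions plurisousharmoniques et convexit\'e holomorphe de certains fibr\'es analytiques.} S\'eminaire P. Lelong 1973/74, Lecture Notes in Math. 474, Springer, 1975.

\bibitem{Stein}{\bf K. Stein} {\em \"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume.} Arch. Math. 7 (1956).

\bibitem{Va}{\bf V. V\^aj\^aitu} {\em On locally hyperconvex morphisms.} C. R. Acad. Sci. Paris 322 (1996).

\end{thebibliography}
\end{document}
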